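# One shift of the noise: a short privacy proof for the correlated Gaussian sparse histogram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebeda and Retschmeier showed that adding one shared Gaussian sample to all nonzero counts of a sparse histogram nearly halves the noise and the threshold needed for differential privacy. The proof of their sharpest bound is a four-case analysis whose hardest case uses two auxiliary mechanisms and a correlation inequality. We prove a stronger bound in half a page. Outside one bad event, a fixed translation of the noise turns a run on one input into a run on its neighbour. The only tools are the standard Gaussian shift formula and Jensen's inequality. We also deduce an explicit form of the factor-two comparison with uncorrelated noise.

## 1. Introduction

### The mechanism

Fix an integer $k\ge1$ and reals $\sigma,\tau>0$ and $\varepsilon\ge0$. A histogram is a vector $h=(h_1,h_2,\dots)\in\mathbb N^d$, where $d$ may be infinite. Two histograms are *adjacent* if each has at most $k$ nonzero entries and their difference lies in $\{0,1\}^d\cup\{0,-1\}^d$. This is the *$k$-sparse monotonic* setting of [LR]. A mechanism $\mathcal M$ is $(\varepsilon,\delta)$-DP if
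$$\Pr[\mathcal M(f)\in S]\le e^\varepsilon\Pr[\mathcal M(g)\in S]+\delta$$
for all adjacent $f,g$ and all measurable $S$.

The *Correlated Stability Histogram* $\mathrm{CSH}(\sigma,\tau)$ draws independent $Z_0\sim\mathcal N(0,\sigma^2/\sqrt k)$ and $Z_i\sim\mathcal N(0,\sigma^2)$ for $i\ge1$. It outputs $M(h,Z)$, where
$$
M(h,z)_i=\begin{cases}h_i+z_0+z_i&\text{if }h_i\ne0\text{ and }h_i+z_0+z_i>1+\tau,\\ 0&\text{otherwise.}\end{cases}
$$
The uncorrelated *Gaussian Sparse Histogram Mechanism* $\mathrm{GSHM}(\sigma,\tau)$ is the same mechanism with $Z_0=0$.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Put
$$
G_\varepsilon(\mu)=\Phi\Big(\frac\mu2-\frac\varepsilon\mu\Big)-e^\varepsilon\,\Phi\Big(-\frac\mu2-\frac\varepsilon\mu\Big),\qquad
\gamma(j)=\min\Big\{\sqrt j,\ \tfrac12\sqrt{j+\sqrt k}\Big\},
$$
with $G_\varepsilon(0)=0$. Note that $\gamma(0)=0$ and $\gamma(k)=\frac12\sqrt{k+\sqrt k}$.

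### What was known

The GSHM was analysed in [G] by adding a Gaussian term to a threshold term ("add the deltas"). Wilkins, Kifer, Zhang and Karrer [WKZK] gave its exact analysis, using independence of the coordinates. Lebeda [L] showed that shared noise nearly halves the error for counting queries when there is no thresholding.

Lebeda and Retschmeier [LR] introduced the CSH. Their informal Theorem 1.1 says that it matches the privacy of the GSHM with about half the noise and half the threshold. Its formal content is the following pair of bounds. Numbering and comparisons refer to the arXiv version of December 2024.

**Theorem A** ([LR, Theorems 3.3 and 3.5]). *Let $\psi(m)=\Phi\big(\tau/((1+k^{-1/4})\sigma)\big)^{m+1}$. Then $\mathrm{CSH}(\sigma,\tau)$ is $(\varepsilon,\delta)$-DP for*
$$\delta=1-\psi(k)+G_\varepsilon(\gamma(k)/\sigma),\tag{1}$$
*and also for*
$$
\begin{aligned}
\delta=\max\Big\{\,&1-\psi(k),\quad G_\varepsilon(\gamma(k)/\sigma),\quad
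\max_{1\le j<k}\big[1-\psi(k-j)+G_\varepsilon(\gamma(j)/\sigma)\big],\\
&\max_{1\le j<k}G_{\varepsilon+\ln\psi(k-j)}(\gamma(j)/\sigma)\Big\}.
\end{aligned}\tag{2}
$$

The proof of (2) in [LR, Appendix B] builds on the theorem of [L], a tail lemma, a lemma for equal supports, and an intermediate histogram. It then treats four cases according to how the two supports are related. The case of a growing support needs several further steps:

- a lift of both inputs to $\mathbb R^{k+1}$;
- two auxiliary mechanisms;
- a correlation inequality, sketched there, between a privacy-loss event and the event that no new count is released;
- rejection sampling to recover the CSH.

I know of no other proof of (2). The general lemmas for thresholded mechanisms in [R, Lemma 3.1] and [G+, Lemma B.1] take as a hypothesis a privacy bound for the output conditioned on a good event. With shared noise, this conditioning is what causes the difficulty.

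### What is new

Let
$$p=\Pr[Z_0+Z_1\le\tau]=\Phi\bigg(\frac{\tau}{\sigma\sqrt{1+k^{-1/2}}}\bigg).$$

**Theorem 1.** *$\mathrm{CSH}(\sigma,\tau)$ is $(\varepsilon,\delta_*)$-DP for*
$$\delta_*=\max_{0\le j\le k}\Big[\,1-p^{\,k-j}+G_\varepsilon\big(\gamma(j)/\sigma\big)\Big].$$

**Theorem 1 implies Theorem A.** Since $\sqrt{1+k^{-1/2}}\le1+k^{-1/4}$, we have $p^m\ge\psi(m)$ for all $m\ge0$. So the terms of $\delta_*$ with $j=0$, with $j=k$ and with $1\le j<k$ are at most the first, second and third entries of (2), respectively. Every term is also at most (1), because $\gamma$ and $G_\varepsilon$ are increasing (Lemma 2).

The main contribution is the proof in Section 2. It handles all supports and both directions of the privacy inequality at once, and it uses no result from [LR], [L] or [WKZK].

The bound is also stronger. Any $\tau$ certified by Theorem A can be multiplied by $\sqrt{1+k^{-1/2}}/(1+k^{-1/4})$ with no change to $(\varepsilon,\delta)$. This factor is about $0.73$ for $k=10$ and $0.94$ for $k=51914$, the two values in the experiments of [LR].

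Section 3 is not needed for Theorem A. It deduces a precise version of the informal factor-two statement.

## 2. The proof

We use the standard formula for the ordinary Gaussian mechanism [BW, Theorem 8], on which [LR] also rely. Its proof is included for completeness.

**Lemma 2.** *Let $Z$ have finitely many independent coordinates $Z_i\sim\mathcal N(0,\sigma_i^2)$. Let $v$ be a fixed vector and let $\mu=(\sum_i v_i^2/\sigma_i^2)^{1/2}$. Then, with $A$ ranging over measurable sets,*
$$\max_A\big(\Pr[Z+v\in A]-e^\varepsilon\Pr[Z\in A]\big)=G_\varepsilon(\mu).$$
*Moreover, $G_\varepsilon$ is increasing, with $G_\varepsilon'(\mu)=\varphi(\mu/2-\varepsilon/\mu)$ for $\mu>0$.*

*Proof.* The case $\mu=0$ is trivial. Otherwise, the logarithm of the ratio of the densities of $Z+v$ and $Z$ is $L(z)=\sum_i v_iz_i/\sigma_i^2-\mu^2/2$, so the maximum is attained at $A=\{L>\varepsilon\}$. The formula follows from $L(Z+v)\sim\mathcal N(\mu^2/2,\mu^2)$ and $L(Z)\sim\mathcal N(-\mu^2/2,\mu^2)$. The derivative follows from the identity $e^\varepsilon\varphi(\mu/2+\varepsilon/\mu)=\varphi(\mu/2-\varepsilon/\mu)$. ∎

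**Proof of Theorem 1.** Take two adjacent histograms, named so that $h\le h'$. Let $U$ be the support of $h$, let $j=|U|$, and let $N=\{i:h_i=0,\ h'_i=1\}$. The support of $h'$ is $U\cup N$, so $|N|\le k-j$. Only the noise coordinates in $\{0\}\cup U\cup N$ affect either output, and we discard the others.

*The good event.* Let
$$E=\{z:\ z_0+z_i\le\tau\text{ for all }i\in N\}.$$
By independence and Jensen's inequality,
$$
\Pr[Z\in E]=\mathbb E\Big[\Phi\big(\tfrac{\tau-Z_0}{\sigma}\big)^{|N|}\Big]\ge\Big(\mathbb E\,\Phi\big(\tfrac{\tau-Z_0}{\sigma}\big)\Big)^{|N|}=p^{|N|}\ge p^{\,k-j}.\tag{3}
$$

*The shift.* For $t\in\{0,\frac12\}$, define
$$v_0=t,\qquad v_i=h'_i-h_i-t\quad(i\in U),\qquad v_i=0\quad(i\in N).$$
The number $\mu$ that Lemma 2 assigns to $v$ and to $-v$ satisfies
$$\sigma^2\mu^2=\sqrt k\,t^2+\sum_{i\in U}(h_i'-h_i-t)^2.$$
This is at most $j$ when $t=0$, and equals $(j+\sqrt k)/4$ when $t=\frac12$. Choose $t$ so that $\mu\le\gamma(j)/\sigma$.

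For every $z\in E$,
$$M(h',z)=M(h,z+v)\qquad\text{and}\qquad M(h,z)=M(h',z-v).\tag{4}$$
Indeed, at $i\in U$ the two sides have the same noisy count, because $v_0+v_i=h'_i-h_i$. At $i\in N$ the runs on $h$ output $0$, because $h_i=0$. So do the runs on $h'$, because their noisy counts $1+z_0+z_i$ and $1+z_0+z_i-t$ are at most $1+\tau$. All other output coordinates are $0$.

*Conclusion.* Let $(f,g,w)$ be either $(h',h,v)$ or $(h,h',-v)$. Apply (4), and then (3) and Lemma 2 with $A=\{z:M(g,z)\in S\}$:
$$
\begin{aligned}
\Pr[M(f,Z)\in S]&\le\Pr[Z\notin E]+\Pr[M(g,Z+w)\in S]\\
&\le 1-p^{\,k-j}+G_\varepsilon\big(\gamma(j)/\sigma\big)+e^\varepsilon\Pr[M(g,Z)\in S].\qquad∎
\end{aligned}
$$

**Why the hard case disappears.** The hard direction in [LR] goes from $h$ to $h'$. In that direction our shift can only lower the shared noise, so the new counts stay hidden without any change to their individual noise. They therefore contribute nothing to $\mu$. We also never condition on $E$. We pay for its complement before shifting, so the noise being shifted is still exactly Gaussian.

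The fourth entry of (2), which comes from the hard case, never arises. It is in fact redundant. For $\mu>0$, Lemma 2 holds for all real $\varepsilon$ with the same proof. Writing $P-\psi e^\varepsilon Q=(1-\psi)P+\psi(P-e^\varepsilon Q)$ for the two probabilities $P,Q$ in that lemma gives
$$G_{\varepsilon+\ln\psi}(\mu)\le1-\psi+G_\varepsilon(\mu)\qquad(0<\psi\le1).$$
Thus the fourth entry never exceeds the third, and our numerical gain comes entirely from (3). Like (2), Theorem 1 is an upper bound and is not claimed to be exact.

**Credit for the ingredients.** Matching two runs by moving their noise is the method of *randomness alignment* [ZK], familiar from the analysis of the sparse vector technique [DR]. Recentring by $\frac12$ is the idea of [L], and the choice between $t=0$ and $t=\frac12$ corresponds to the two branches of $\gamma$ in [LR]. Trading $j$ old counts against $k-j$ new ones comes from [WKZK]. Inequality (3) is a classical special case of Slepian's inequality [S]. The new step is the two-sided identity (4), with a shift that vanishes on $N$.

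## 3. The factor two

In this section $d\ge k$, and we write $G=G_\varepsilon$.

**Corollary 3.** *Suppose that $\mathrm{GSHM}(\sigma,\tau)$ is $(\varepsilon,\delta)$-DP. For $r\ge1$ put*
$$\sigma'=r^2\sqrt{1+k^{-1/2}}\;\frac\sigma2,\qquad \tau'=r^3\,(1+k^{-1/2})\,\frac\tau2 .$$
*The total noise per count in $\mathrm{CSH}(\sigma',\tau')$ has standard deviation $r^2(1+k^{-1/2})\,\sigma/2$, and the following hold.*

*(a) If $r=1$, then $\mathrm{CSH}(\sigma',\tau')$ is $(\varepsilon,2\delta)$-DP.*

*(b) If $r=1+\sigma/\tau$ and $\delta\le\frac12$, then $\mathrm{CSH}(\sigma',\tau')$ is $(\varepsilon,\delta)$-DP. Moreover $r\to1$ as $k\to\infty$, uniformly in the other parameters. So the same privacy is achieved with noise $(\frac12+o(1))\sigma$ and threshold $(\frac12+o(1))\tau$.*

*(c) For fixed $\varepsilon$ and fixed $\delta\in(\frac12,1)$, the conclusions of (b) hold for all large $k$.*

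*Proof.* Put $x=\tau/\sigma$ and $\mu=\sqrt k/\sigma$. Apply the privacy of the GSHM to the pair in which $k$ counts all rise from $n$ to $n+1$. For $n=0$, use the event that the output is nonzero. For $n\to\infty$, the probability that a count is suppressed tends to $0$, so Lemma 2 applies in the limit. These two tests give
$$1-\Phi(x)^k\le\delta,\qquad G(\mu)\le\delta.\tag{5}$$
For the parameters $(\sigma',\tau')$ we have $p=\Phi(rx)$ and $\gamma(k)/\sigma'=\mu/r^2$. Hence
$$\delta_*\le\big[1-\Phi(rx)^k\big]+G(\mu/r^2).\tag{6}$$
This proves (a).

Now let $r=1+1/x$. By (5), $k\Phi(-x)\le\ln\frac1{1-\delta}$. So $x\to\infty$ and $r\to1$ as $k\to\infty$, uniformly for $\delta$ bounded away from $1$. Since $\varphi(y+1)\le e^{-x-1/2}\varphi(y)$ for $y\ge x$, we also have
$$1-\Phi(rx)^k\le k\,\Phi(-x-1)\le e^{-x-1/2}\ln\tfrac1{1-\delta}.\tag{7}$$

For (b), we have $\ln\frac1{1-\delta}\le(2\ln2)\delta\le e^{1/2}\delta$, so (7) is at most $\delta/(1+x)$. To bound the other term of (6), take $0<u\le\mu$ and put $a=u/2-\varepsilon/u$. If $a>1$, then $u-a\ge a>1$, and the Gaussian tail bound gives $e^\varepsilon\Phi(a-u)\le e^\varepsilon\varphi(a-u)=\varphi(a)$. This would imply $G(u)\ge\Phi(1)-\varphi(1)>\frac12$, contrary to (5). So $a\le1$, and
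$$G(u)\le\Phi(a)-\Phi(a-u)\le u\max_{y\le a}\varphi(y)\le e^{1/2}u\,\varphi(a)\le2u\,G'(u).$$
Thus $G(u)/\sqrt u$ is nondecreasing on $(0,\mu]$, which gives
$$G(\mu/r^2)\le\delta/r=\delta x/(1+x).$$
The two terms of (6) therefore sum to at most $\delta$.

For (c), define $\mu_*$ by $G(\mu_*)=\delta$. Since $G'(\mu_*)>0$, we have $G(\mu/r^2)\le G(\mu_*/r^2)=\delta-\Omega(1/x)$, while (7) is $O(e^{-x})$. So (6) is at most $\delta$ for large $k$. ∎

**Remark.** The informal theorem in [LR] writes "$\sigma/2+o(1)$" and "$\tau/2+o(1)$". The error must be read as relative, as in Corollary 3, because the statement is false with an additive $o(1)$.

To see this, fix $\varepsilon$ and $\delta=G(\mu_*)$ with $\mu_*>0$. By [G], the GSHM is $\big(\varepsilon,\,G(\sqrt k/\sigma)+1-\Phi(\tau/\sigma)^k\big)$-DP. It is therefore $(\varepsilon,\delta)$-DP for $\sigma=\sqrt k/\mu_*+1/k$ and large $\tau$.

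Now put $K=k+\sqrt k$. On $k$ counts, the noise of $\mathrm{CSH}(\sigma',\tau')$ has inverse covariance $(I-\mathbf 1\mathbf 1^{\mathsf T}/K)/\sigma'^2$. Let all $k$ counts tend to infinity and increment $b$ of them, where $b$ is an integer nearest to $K/2$. After a linear change of coordinates, Lemma 2 shows that $(\varepsilon,\delta)$-DP requires $b-b^2/K\le\mu_*^2\sigma'^2$. Hence
$$\sigma'\ge\frac{\sqrt{K-1/K}}{2\mu_*}=\frac\sigma2+\frac1{4\mu_*}-o(1).$$
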